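\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\mathbf\Gamma}
\newcommand{\smin}{\sigma_-}
\newcommand{\smax}{\sigma_+}
\newcommand{\spess}{\operatorname{Spec}_{\mathrm{ess}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The Duistermaat index, resolvents and interlacing]
{The Duistermaat index, resolvent differences and a short proof of
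eigenvalue interlacing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berkolaiko, Cox, Latushkin and Sukhtaiev proved that the eigenvalues of two
self-adjoint extensions of a semibounded symmetric operator with finite defect
numbers interlace, with shifts given by Duistermaat indices. We give a short
proof of this theorem directly from the definition of the index.

The definition involves a free choice of an auxiliary Lagrangian plane. If one
chooses the Cauchy data space, Green's identity turns the three quadratic forms
in the definition into three resolvent differences. Two of these are
non-negative, because the Friedrichs extension is the largest one, and Weyl's
inequality applies to the third. The same choice also gives the exact formula
for the spectral shift.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Suppose the difference $H_2-H_1$ of two Hermitian matrices has $\smin$ negative
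and $\smax$ positive eigenvalues. Weyl's inequality then places the $k$th
eigenvalue of $H_2$ between the $(k-\smin)$th and the $(k+\smax)$th eigenvalues
of $H_1$. If $H_1$ and $H_2$ are differential operators that differ only in
their boundary conditions, $H_2-H_1$ vanishes wherever it is defined, and the
shifts $\sigma_\pm$ must come from elsewhere. Berkolaiko, Cox, Latushkin and
Sukhtaiev \cite{BCLS} identified them as Duistermaat indices of the two boundary
conditions and the Friedrichs condition.

There are two proofs in \cite{BCLS}, one based on the Maslov index and one on
the Krein resolvent formula. Both put the Cauchy data space $\cM(\lambda)$ in
the third argument of the Duistermaat index and let $\lambda\to-\infty$. They
therefore need to know that $\cM(\lambda)$ is smooth and monotone, that it
converges to the Friedrichs plane, and that the index is one-sidedly continuous
along monotone paths.

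Our aim is to show that all of this can be avoided. We leave the three arguments
of the index fixed and use the Cauchy data space, at a single point, as the
\emph{auxiliary} plane in its definition.

\subsection{Main results}
Throughout, $S$ is a densely defined, closed symmetric operator in a complex
Hilbert space $\cH$. It is bounded from below and has defect numbers $(n,n)$
with $n<\infty$. We fix a boundary triplet $(\cK,\Gamma_0,\Gamma_1)$. Thus
$\dim\cK=n$, the linear map $\tr=(\Gamma_0,\Gamma_1)$ sends $\dom(S^*)$ onto
$\cK\oplus\cK$, and Green's identity
\begin{equation}\label{eq:Green}
  \omega(\tr f,\tr g)=\ip{f}{(S^*-\mu)g}-\ip{(S^*-\mu)f}{g}
\end{equation}
holds for $f,g\in\dom(S^*)$ and any real $\mu$. Here
$\omega(u,v)=\ip{u_0}{v_1}-\ip{u_1}{v_0}$ is the standard symplectic form on
$\cK\oplus\cK$.

We take the following textbook facts as part of the setting; see
\cite[Chs.~10 and~14]{Sch}. The kernel of $\tr$ is $\dom(S)$. The map
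$H\mapsto\tr(\dom(H))$ is a bijection from the self-adjoint extensions of $S$
to the Lagrangian planes. All these extensions share one essential spectrum,
written $\spess(S)$. The Friedrichs extension $H_F$ is the operator associated
with the closure of the form $\ip f{Sf}$; its plane is denoted by $\cF$.

Let $N(H;I)$ count the eigenvalues of $H$ in $I$ with multiplicity, and put
$\Sigma:=\inf\spess(S)$, with $\inf\emptyset=+\infty$. The spectral shift at
$\lambda<\Sigma$ is
\[
  \sigma(H_1,H_2;\lambda):=N\big(H_1;(-\infty,\lambda]\big)
  -N\big(H_2;(-\infty,\lambda]\big).
\]
We list the eigenvalues below $\Sigma$ as $\lambda_1(H)\le\lambda_2(H)\le\cdots$.
We set $\lambda_k(H)=\Sigma$ if there are fewer than $k$ of them, and
$\lambda_k(H)=-\infty$ if $k\le0$. The Duistermaat index $\iota$ is defined in
Section~\ref{sec:index}.

\begin{theorem}[{\cite[Thm.~1.1]{BCLS}}]\label{thm:main}
Let $H_1$, $H_2$ be self-adjoint extensions of $S$ with Lagrangian planes
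$\cL_1$, $\cL_2$, and put
\[
  \smin:=\iota(\cL_1,\cL_2,\cF),\qquad \smax:=\iota(\cL_2,\cL_1,\cF).
\]
Then
\begin{equation}\label{eq:bound}
  -\smin\le\sigma(H_1,H_2;\lambda)\le\smax\qquad\text{for all }\lambda<\Sigma.
\end{equation}
Equivalently,
\begin{equation}\label{eq:interlace}
  \lambda_{k-\smin}(H_1)\le\lambda_k(H_2)\le\lambda_{k+\smax}(H_1)
  \qquad\text{for all integers }k.
\end{equation}
\end{theorem}

Our proof rests on the following identity, in which no extension plays a special
role. We write $n_-$ and $n_+$ for the negative and positive indices of inertia.

\begin{theorem}\label{thm:triple}
Let $H_1,H_2,H_3$ be self-adjoint extensions of $S$ with Lagrangian planes
$\cL_1,\cL_2,\cL_3$. Let $\mu$ be a real point of all three resolvent sets, and
put $R_j:=(H_j-\mu)^{-1}$. Then
\begin{equation}\label{eq:triple}
  \iota(\cL_1,\cL_2,\cL_3)=n_-(R_1-R_2)+n_-(R_2-R_3)-n_-(R_1-R_3).
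\end{equation}
\end{theorem}

When $H_3=H_F$ and $\mu$ lies below the three spectra, the last two terms are
zero. So $\smin$ and $\smax$ count the negative and positive eigenvalues of
$R_1-R_2$, and Theorem~\ref{thm:main} is Weyl's inequality for $R_1$ and $R_2$.

The other two theorems in the introduction of \cite{BCLS} are not needed for this
argument, but they follow from a different choice of $H_3$. They involve the
Cauchy data space
\[
  \cM(\lambda):=\tr(\cN_\lambda),\qquad\text{where }\cN_\lambda:=\ker(S^*-\lambda).
\]

\begin{theorem}[{\cite[Thms.~1.2 and~1.3]{BCLS}}]\label{thm:exact}
In the setting of Theorem~\ref{thm:main}, if $[a,b]\subset\R\setminus\spess(S)$
and $\lambda<\Sigma$, then
\begin{align}
  N\big(H_1;(a,b]\big)-N\big(H_2;(a,b]\big)
  &=\iota\big(\cL_1,\cL_2,\cM(b)\big)-\iota\big(\cL_1,\cL_2,\cM(a)\big),
  \label{eq:gap}\\
  \sigma(H_1,H_2;\lambda)
  &=\iota\big(\cL_1,\cL_2,\cM(\lambda)\big)-\iota(\cL_1,\cL_2,\cF).
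  \label{eq:shift}
\end{align}
For real $\lambda\in\rho(H_1)\cap\rho(H_2)$, the operator
$D(\lambda):=(H_1-\lambda)^{-1}-(H_2-\lambda)^{-1}$ has rank
$n-\dim\cL_1\cap\cL_2$, and its kernel in $\cN_\lambda$ has dimension
$\dim\cL_1\cap\cL_2$. Its indices are locally constant in $\lambda$ and equal
\begin{equation}\label{eq:D}
  n_-\big(D(\lambda)\big)=\iota\big(\cL_1,\cL_2,\cM(\lambda)\big),\qquad
  n_+\big(D(\lambda)\big)=\iota\big(\cL_2,\cL_1,\cM(\lambda)\big).
\end{equation}
\end{theorem}

\subsection{Related results and possible extensions}
The closest earlier argument is the second proof in \cite[Sec.~6]{BCLS}. It shows
that $n_\pm(R_1-R_2)=\sigma_\pm$ for all sufficiently negative $\mu$ and then
applies Weyl's inequality to the resolvents. We take this last step from there.
Our contribution is the route to the signature: \eqref{eq:triple} replaces the
Krein formula, the computation of $\iota$ through linear relations, the analysis
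of the path $\cM(\cdot)$ and the one-sided limits of $\iota$. We have not found
\eqref{eq:triple} in the literature.

Three ingredients have direct precedents. Matrix formulas shaped like
\eqref{eq:triple} appear in \cite[Sec.~3.3]{BCLS} and \cite{Calc}, including a
choice of coordinates that removes two of the three terms. Green's identity is
applied to a pair of resolvents in the resolvent difference formula of Latushkin
and Sukhtaiev \cite{LS}. The maximality of the Friedrichs extension is due to
Krein \cite{Kre}; we include its short proof.

Another approach compares the Morse index of a quadratic form with that of its
restriction to a subspace. For Sturm--Liouville operators on intervals and graphs
it expresses $n_-(H)-n_-(H_F)$ as a triple index; see \cite{HWY,GPW,HPW}. We need
neither such a restriction formula nor a description of the form domains of $H_1$
and $H_2$.

An extension of \eqref{eq:bound} to the Krein spectral shift function is
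conjectured in \cite[Sec.~1.3]{BCLS}. We note in Section~\ref{sec:Krein} that it
follows from the signature of $R_1-R_2$ and a classical estimate.

\subsection*{Outline of paper}
Section~\ref{sec:index} states the definition of $\iota$.
Sections~\ref{sec:Cauchy} and~\ref{sec:proof} prove Theorems~\ref{thm:triple}
and~\ref{thm:main}, respectively. The later sections are supplementary:
Section~\ref{sec:exact} proves Theorem~\ref{thm:exact}, and
Section~\ref{sec:examples} gives an example and an application.
Appendix~\ref{app} reproduces the known proof that $\iota$ is well defined, so
that no property of the index is taken on trust.

\subsection*{Notation and conventions}
Inner products and $\omega$ are conjugate-linear in the first argument. A
subspace on which $\omega$ vanishes has dimension at most $n$, and it is a
Lagrangian plane when its dimension is $n$. Two Lagrangian planes are transversal
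if their intersection is zero.

For a Hermitian form $q$ we write $q[x]=q(x,x)$. The index $n_-(q)$ is the
supremum of the dimensions of subspaces on which $q$ is negative definite, and
$n_+(q):=n_-(-q)$. These indices add under direct sums and do not change when $q$
is pulled back by a surjective linear map. A bounded self-adjoint operator $A$ is
identified with the form $\ip\phi{A\phi}$.

\section{The Duistermaat triple index}\label{sec:index}

Let $\hat\cL$ be a Lagrangian plane transversal to the Lagrangian planes $\cL$
and $\cL'$. For each $u\in\cL$ there is a unique $Tu\in\hat\cL$ with
$u+Tu\in\cL'$. Define a form on $\cL$ by
\begin{equation}\label{eq:Q}
  Q(\cL,\hat\cL;\cL')(u,v):=\omega(u,Tv).
\end{equation}
It is Hermitian, since $0=\omega(u+Tu,v+Tv)=\omega(u,Tv)+\omega(Tu,v)$. A vector
$v$ is in its kernel exactly when $Tv\in\cL$, that is, when $Tv=0$. Hence
\begin{equation}\label{eq:kerQ}
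  \ker Q(\cL,\hat\cL;\cL')=\cL\cap\cL'.
\end{equation}

The \emph{Duistermaat index} \cite[Eq.~(2.16)]{Dui}, in the conventions of
\cite[Sec.~3.1]{BCLS}, is
\begin{equation}\label{eq:def}
  \iota(\cL_1,\cL_2,\cL_3):=n_-\big(Q(\cL_1,\hat\cL;\cL_2)\big)
  +n_-\big(Q(\cL_2,\hat\cL;\cL_3)\big)-n_-\big(Q(\cL_1,\hat\cL;\cL_3)\big),
\end{equation}
where $\hat\cL$ is any Lagrangian plane transversal to $\cL_1$, $\cL_2$ and
$\cL_3$. The value does not depend on this choice; see Appendix~\ref{app}.

\section{The Cauchy data space as the auxiliary plane}\label{sec:Cauchy}

\begin{proof}[Proof of Theorem~\ref{thm:triple}]
We first check that $\hat\cL=\cM(\mu)$ is allowed in \eqref{eq:def}. Since
$(S^*-\mu)R_j=I$, every $f\in\dom(S^*)$ differs from
$R_j(S^*-\mu)f\in\dom(H_j)$ by an element of $\cN_\mu$. Applying $\tr$ gives
$\cL_j+\cM(\mu)=\cK\oplus\cK$. By \eqref{eq:Green}, $\omega$ vanishes on
$\cM(\mu)$, so $\dim\cM(\mu)\le n$. Therefore $\cM(\mu)$ is a Lagrangian plane
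transversal to each $\cL_j$.

Now take $\phi\in\cH$ and put $g:=(R_j-R_i)\phi\in\cN_\mu$. Then
$\tr R_i\phi\in\cL_i$, $\tr g\in\cM(\mu)$, and their sum $\tr R_j\phi$ lies in
$\cL_j$. So \eqref{eq:Q} and \eqref{eq:Green} give
\[
  Q\big(\cL_i,\cM(\mu);\cL_j\big)[\tr R_i\phi]
  =\omega(\tr R_i\phi,\tr g)=-\ip\phi g=\ip{\phi}{(R_i-R_j)\phi}.
\]
As $\tr R_i$ maps $\cH$ onto $\cL_i$, it follows that
\begin{equation}\label{eq:QR}
  n_\pm\big(Q(\cL_i,\cM(\mu);\cL_j)\big)=n_\pm(R_i-R_j).
\end{equation}
Substituting this into \eqref{eq:def} gives \eqref{eq:triple}.
\end{proof}

\section{Proof of the interlacing theorem}\label{sec:proof}

We need one classical fact about the Friedrichs extension.

\begin{lemma}[Krein]\label{lem:Krein}
Every self-adjoint extension $H$ of $S$ is bounded from below. If $\mu$ is below
the spectra of $H$ and $H_F$, then $R:=(H-\mu)^{-1}$ and $R_F:=(H_F-\mu)^{-1}$
satisfy $R-R_F\ge0$.
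\end{lemma}

\begin{proof}
Let $S\ge\gamma$. The spectral subspace of $H$ for a bounded interval
$[c,\gamma)$ lies in $\dom(H)$ and meets $\dom(S)=\ker\tr$ only in zero. So $\tr$
embeds it in the plane of $H$, and its dimension is at most $n$. Thus the
spectrum of $H$ has at most $n$ points below $\gamma$.

For $\phi\in\cH$ and $f\in\dom(S)$, the positivity of $H-\mu$ gives
\[
  0\le\ip{f-R\phi}{(H-\mu)(f-R\phi)}
  =\ip{f}{(S-\mu)f}-2\re\ip f\phi+\ip{\phi}{R\phi}.
\]
By the definition of $H_F$, we can let $f$ tend to $R_F\phi$ in the form norm of
$H_F$. Then both $\ip f{(S-\mu)f}$ and $\ip f\phi$ tend to $\ip\phi{R_F\phi}$,
and we obtain $0\le\ip{\phi}{(R-R_F)\phi}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\lambda<\Sigma$ and choose $\mu<\lambda$ below the spectra of $H_1$, $H_2$
and $H_F$. Apply \eqref{eq:triple} with $H_3=H_F$. Its last two terms vanish by
Lemma~\ref{lem:Krein}. The same holds with $H_1$ and $H_2$ exchanged, so
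\begin{equation}\label{eq:signature}
  \smin=n_-(R_1-R_2),\qquad\smax=n_-(R_2-R_1).
\end{equation}

Let $E_j$ be the finite-dimensional spectral subspace of $H_j$ for
$(-\infty,\lambda]$. For nonzero $\phi\in E_2\cap E_1^\perp$, the spectral
theorem gives
\[
  \ip\phi{R_1\phi}<\frac{\|\phi\|^2}{\lambda-\mu}\le\ip\phi{R_2\phi}.
\]
Thus $R_1-R_2$ is negative definite on $E_2\cap E_1^\perp$, and
\[
  -\sigma(H_1,H_2;\lambda)=\dim E_2-\dim E_1\le\dim(E_2\cap E_1^\perp)\le\smin.
\]
Exchanging $H_1$ and $H_2$ gives $\sigma(H_1,H_2;\lambda)\le\smax$, which proves
\eqref{eq:bound}. Finally, for $\lambda<\Sigma$ we have $\lambda_k(H)\le\lambda$
if and only if $N\big(H;(-\infty,\lambda]\big)\ge k$, so \eqref{eq:bound} and
\eqref{eq:interlace} are equivalent.
\end{proof}

\section{The exact formula for the spectral shift}\label{sec:exact}

We now take the third extension in \eqref{eq:triple} to be the one whose plane is
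$\cM(\lambda)$. By \eqref{eq:kerQ} and \eqref{eq:QR}, the resolvents of any two
extensions at a real point satisfy
\begin{equation}\label{eq:rank}
  n_-(R_i-R_j)+n_+(R_i-R_j)=n-\dim\cL_i\cap\cL_j.
\end{equation}

\begin{lemma}\label{lem:count}
If $\lambda\in\R\setminus\spess(S)$, then $\cM(\lambda)$ is a Lagrangian plane.
Let $H_3$ be the corresponding extension. Suppose that $\mu<\lambda$ lies in the
resolvent sets of $H_1,H_2,H_3$ and that $[\mu,\lambda]\cap\spess(S)=\emptyset$.
Then
\begin{equation}\label{eq:count}
  \iota\big(\cL_1,\cL_2,\cM(\lambda)\big)
  =n_-(R_1-R_2)+N\big(H_1;(\mu,\lambda]\big)-N\big(H_2;(\mu,\lambda]\big).
\end{equation}
\end{lemma}

\begin{proof}
The operator $H_1-\lambda$ is Fredholm of index zero, and $\dom(H_1)$ has
codimension $n$ in $\dom(S^*)$. So $S^*-\lambda$ has index $n$, which means that
$\dim\cN_\lambda-\dim\ker(S-\lambda)=n$. The kernel of $\tr$ on $\cN_\lambda$ is
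$\ker(S-\lambda)$, hence $\dim\cM(\lambda)=n$. By \eqref{eq:Green},
$\cM(\lambda)$ is Lagrangian.

Applying $H_3-\mu$ to $\dom(H_3)=\dom(S)+\cN_\lambda$ gives
\begin{equation}\label{eq:split}
  \cH=\ran(S-\mu)+\cN_\lambda .
\end{equation}
Fix $j\in\{1,2\}$ and put $t:=(\lambda-\mu)^{-1}$. The self-adjoint operator
$A:=R_j-R_3$ vanishes on the first summand, and $B:=R_3-t$ vanishes on the
second. Under the surjection $(g,h)\mapsto g+h$ given by \eqref{eq:split}, the
forms of $A$ and $B$ therefore pull back to $\ip h{Ah}$ and $\ip g{Bg}$. Hence
$n_+(A+B)=n_+(A)+n_+(B)$. Since $A+B=R_j-t$, the spectral theorem turns this into
\[
  N\big(H_j;(\mu,\lambda)\big)=n_+(R_j-R_3)+N\big(H_3;(\mu,\lambda)\big).
\]
Also, $\tr$ maps $\ker(H_j-\lambda)$ onto $\cL_j\cap\cM(\lambda)$ with kernel
$\ker(S-\lambda)$, so
\[
  \dim\ker(H_j-\lambda)=\dim\cL_j\cap\cM(\lambda)+\dim\ker(S-\lambda).
\]
Adding the last two equations and using \eqref{eq:rank}, we get
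$N\big(H_j;(\mu,\lambda]\big)=c-n_-(R_j-R_3)$, where $c$ is finite and independent
of $j$. Now \eqref{eq:count} follows from \eqref{eq:triple}.
\end{proof}

\begin{remark}
The splitting \eqref{eq:split} is a resolvent version of the decomposition into
functions with zero boundary values and solutions, familiar from Friedlander's
counting formula \cite{Fri}. The sum need not be direct, so no unique continuation
hypothesis is required.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Spectra are discrete outside $\spess(S)$, so some $\mu<a$ is admissible in
Lemma~\ref{lem:count} for both $\lambda=a$ and $\lambda=b$. Subtracting the two
instances of \eqref{eq:count} gives \eqref{eq:gap}. For \eqref{eq:shift}, take
$\mu<\lambda$ below the spectra of $H_1,H_2,H_3,H_F$ and combine \eqref{eq:count}
with \eqref{eq:signature}.

The rank of $D(\lambda)$ is given by \eqref{eq:rank}. Its range lies in
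$\cN_\lambda$, which has dimension $n$ because $\ker(S-\lambda)=0$ for
$\lambda\in\rho(H_1)$. Since $D(\lambda)$ is self-adjoint, its kernel in
$\cN_\lambda$ has dimension $\dim\cL_1\cap\cL_2$. The functions
$n_\pm(D(\cdot))$ are lower semicontinuous and have constant sum, so they are
locally constant. For $\mu$ slightly less than $\lambda$, the counting terms in
\eqref{eq:count} vanish and $n_-(R_1-R_2)=n_-(D(\lambda))$. This is the first
formula in \eqref{eq:D}; the second follows by exchanging $H_1$ and $H_2$.
\end{proof}

\section{Examples and applications}\label{sec:examples}

\subsection{Robin conditions on the half-line}
Let $S=-d^2/dx^2$ on $H^2_0(0,\infty)$ with $\tr f=(f(0),f'(0))$. For $j=1,2$ let
$H_j$ have the boundary condition $f'(0)=\theta_jf(0)$, and let $H_3=H_F$ be the
Dirichlet Laplacian. For $\mu=-\kappa^2$ with $\kappa>0$ and
$\kappa\ne-\theta_j$, one finds
\[
  (R_j-R_3)\phi=\frac{\ip{e}{\phi}}{\theta_j+\kappa}\,e,\qquad e(x):=e^{-\kappa x}.
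\]
Suppose $\theta_1<\theta_2<0$. The right-hand side of \eqref{eq:triple} is $0+0-0$
if $-\kappa<\theta_1$. It is $1+0-1$ if $\theta_1<-\kappa<\theta_2$, and $0+1-1$ if
$\theta_2<-\kappa$. The individual terms change when $\mu$ crosses an eigenvalue,
while their sum stays equal to $\smin=0$.

\subsection{The Krein spectral shift function}\label{sec:Krein}
We use the following classical result of Krein; see \cite[Ch.~8]{Yaf}. Let $A$ and
$B$ be bounded self-adjoint operators whose difference has finite rank. There is a
unique compactly supported integrable function $\xi(\cdot\,;B,A)$ such that
$\operatorname{Tr}\big(p(B)-p(A)\big)=\int p'(t)\,\xi(t;B,A)\,dt$ for all
polynomials $p$, and
\[
  -n_-(B-A)\le\xi(t;B,A)\le n_+(B-A)\qquad\text{for almost every }t.
\]

Take $\mu$ below the spectra of $H_1$, $H_2$ and $H_F$. The Krein spectral shift
function of $H_1$ and $H_2$, normalized to vanish near $-\infty$, equals
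$\xi\big((\lambda-\mu)^{-1};R_1,R_2\big)$ for $\lambda>\mu$ and zero otherwise.
Below $\Sigma$ it agrees almost everywhere with $\sigma(H_1,H_2;\lambda)$. By
\eqref{eq:signature} it lies in $[-\smin,\smax]$ for almost every real $\lambda$,
as conjectured in \cite[Sec.~1.3]{BCLS}. This deduction could equally start from
the signature computed in \cite[Sec.~6]{BCLS}.

\appendix

\section{Independence of the auxiliary plane}\label{app}

The following argument is known. We follow \cite[Sec.~2.1]{Calc}, where it is
traced to Feldstein through lecture notes of Meinrenken. On the external direct
sum $\cL_1\oplus\cL_2\oplus\cL_3$ consider the Kashiwara form
\[
  \Omega[u_1,u_2,u_3]:=\re\big(\omega(u_1,u_2)+\omega(u_2,u_3)+\omega(u_3,u_1)\big).
\]
Given $\hat\cL$, write $\cL_j=\{x+T_jx:x\in\cL_1\}$ with
$T_j\colon\cL_1\to\hat\cL$. The forms $q_{ij}(x,y):=\omega\big(x,(T_j-T_i)y\big)$
on $\cL_1$ are Hermitian, being differences of forms \eqref{eq:Q}. They satisfy
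\[
  \omega(x+T_ix,\,y+T_jy)=q_{ij}(x,y),\qquad
  Q(\cL_i,\hat\cL;\cL_j)[x+T_ix]=q_{ij}[x].
\]
Put $u_j=x_j+T_jx_j$ and make the invertible substitution $x_1=y_2+y_3$,
$x_2=y_3+y_1$, $x_3=y_1+y_2$. Then
\[
  \re\omega(u_1,u_2)=q_{12}[y_3]+\sum_{k<l}\re q_{12}(y_k,y_l),
\]
and the other two terms of $\Omega$ are obtained by cyclic permutation. Since
$q_{12}+q_{23}+q_{31}=0$, the mixed terms cancel, leaving
$\Omega=q_{12}[y_3]+q_{23}[y_1]-q_{13}[y_2]$. Together with \eqref{eq:kerQ} this
gives
\[
  n_-(q_{12})+n_-(q_{23})-n_-(q_{13})=n_-(\Omega)-n+\dim\cL_1\cap\cL_3 .
\]
The left-hand side is the expression in \eqref{eq:def}, and the right-hand side
does not involve $\hat\cL$.

\end{document}
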